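\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\D}{\bar D}
\newcommand{\C}{\mathcal C}
\newcommand{\ps}{\partial_\varsigma}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\title{All first-order differential constraints\\
for the nonlinear wave equation\\ in four and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all first-order differential constraints $h(x,u,\nabla u)=0$ that are admissible for $\Box u=F(u)$ in Minkowski space of dimension $n\ge4$, for every nonlinear analytic $F$. No particular form of $h$ is assumed. Locally, on an open dense set, such a constraint is a Lie point symmetry or belongs to one of three families: null hyperplanes for arbitrary $F$, light cones of a curve for $F=cu^{(n+2)/(n-2)}$, and a multiplicative separation for the logarithmic nonlinearity. The main step is a Herglotz--Noether theorem valid in every signature: a twisting shear-free non-null flow in a conformally flat space is conformal Killing. This answers a question of Kaptsov on spacelike constraints and completes his classification of single constraints in $3+1$ dimensions. We also remove the analyticity hypothesis from his classification of Liouville fields.
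\end{abstract}

\section{Introduction}
\subsection{The question and the method}
Consider the equation
\begin{equation}\label{eq:main}
 \Box u=F(u)
\end{equation}
in Minkowski space $M^{1,n-1}$, $n\ge4$, where $F$ is real analytic on an open interval and $F''\not\equiv0$. One way to construct exact solutions is to adjoin a first-order equation $h(x,u,\nabla u)=0$ that satisfies a determining equation (Definition~\ref{def}). We call such an equation an admissible constraint, and we ask for all of them.

For $n=4$, Kaptsov \cite{K} recently studied the \emph{affine} constraints
\begin{equation}\label{eq:h}
 h=\xi(x)\cdot\nabla u+q(x)\,u+q_0(x)
\end{equation}
and showed that the geometry of $\xi$ restricts $F$. His classification of single constraints assumes $q_0=0$, and it leaves open the case of a twisting spacelike $\xi$ \cite[\S12, Problem~5]{K}. We settle that case, drop all assumptions on the form of $h$, and treat every $n\ge4$.

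As in \cite{K}, we split the determining equation by the order of the derivatives of $u$. The new work lies mostly in the integrability conditions of the highest order.

\subsection{Main results}
\begin{theorem}[the complete list]\label{thm:main}
Every admissible first-order constraint for \eqref{eq:main} is locally equivalent to an affine one. Let \eqref{eq:h} be admissible on an open set. Near each point of an open dense subset, after a constant shift of $u$ and multiplication of $h$ by a nonvanishing function, one of the following holds.
\begin{enumerate}
\item[(a)] \emph{Symmetry.} $h$ is the characteristic of a Lie point symmetry of \eqref{eq:main}.
\item[(b)] \emph{Null hyperplanes.} $F$ is arbitrary and $h=\nabla\tau\cdot\nabla u$, where the level sets of $\tau$ are null hyperplanes.
\item[(c)] \emph{Light cones.} $F=cu^{(n+2)/(n-2)}$ and
\[
 h=\bigl(x-z(\tau)\bigr)\cdot\nabla u+\tfrac{n-2}2\,u .
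\]
Here $z$ is a curve and $\tau(x)$ is defined by $(x-z(\tau))^2=0$, with $\dot z\cdot(x-z)\ne0$.
\item[(d)] \emph{Logarithmic separation.} $F=c_0u+c_1u\ln|u|$ and $h=b\cdot\nabla u+q(b\cdot x)\,u$, where $b\neq0$ is a constant vector and $(b\cdot b)\,q''=2qq'+c_1q$.
\end{enumerate}
Conversely, all these constraints are admissible.
\end{theorem}

For non-integer $k$, $u^k$ means $|u|^k$. For the sine-Gordon, Liouville and Tzitz\'eica equations, and for $F=u-u^3$, only (a) and (b) occur. Two further results are of independent interest.
\begin{enumerate}
\item \emph{Twisting flows are conformal Killing.} In a conformally flat space of dimension at least four and any signature, a twisting shear-free non-null vector field is proportional to a conformal Killing field (Theorem~\ref{thm:HN}). This answers Problem~5 of \cite{K} affirmatively.
\item \emph{Liouville fields without analyticity.} The classification in \cite[Theorem~8.6]{K} holds for all smooth phases (Theorem~\ref{thm:liouv}). This answers one of the questions in Problem~1 of \cite{K}.
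\end{enumerate}

\subsection{Relation to previous work}
Admissible constraints of the form $\xi(x,u)\cdot\nabla u=\zeta(x,u)$ are the nonclassical, or conditional, symmetries of \cite{BC,ZTP}. For \eqref{eq:main}, symmetry reductions are studied in \cite{GHW} and conditional symmetries on null hyperplanes in \cite{ZP}. The case $n=2$ is studied in \cite{Yeh}.

For $n=4$ the families (b)--(d) all appear in \cite{K}; the separation in (d) goes back to \cite{BBM}. The paper \cite{K} also treats homogeneous constraints that are null, orthogonal to hypersurfaces, or timelike. What is new in Theorem~\ref{thm:main} is that the list is exhaustive, for arbitrary $h$ and in all dimensions $n\ge4$. We reprove the cases of \cite{K} because we need them with $q_0\ne0$ and for general $n$. The rigidity of twisting shear-free rays in higher dimensions, which enters Proposition~\ref{prop:twist}, is a familiar phenomenon; see \cite{TC}.

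For timelike flows, Theorem~\ref{thm:HN} is equivalent to the conformally flat Herglotz--Noether theorem of Wahlquist and Estabrook \cite{WE} ($n=4$) and Hu \cite{Hu} ($n\ge4$). For a spacelike flow the transverse metric is indefinite and the twist may be null, so the proof cannot rely on a norm. Bryant \cite{Br} and Pantilie \cite{Pa} proved related results for Riemannian harmonic morphisms. From \cite{Pa} we take the idea of evaluating the curvature on complex null vectors and differentiating along the fibres. When the flow is already Killing, the curvature equations of \S\ref{sec:HN} are those of Kaluza--Klein reduction \cite{GJ}.

\subsection{Conventions and terminology}
The metric is $\eta=\mathrm{diag}(1,-1,\dots,-1)$, and we identify vectors with covectors. Replacing $(\eta,F)$ by $(-\eta,-F)$ does not change the problem, and we do so when convenient. We put $A\odot B=\frac12(A\otimes B+B\otimes A)$ and $r=n-2$. All data are smooth, and all arguments are local.

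A function is \emph{basic} if it is constant along the integral curves of $\xi$. The field $\xi$ \emph{twists} where $\xi\wedge d\xi\ne0$. It is \emph{shear free} if $\mathcal L_\xi\eta$ is proportional to $\eta$ on $\xi^\perp$.

\section{The determining equation}
Write $p_\mu$ for $u_\mu$ and $D_\mu$ for the total derivatives.

\begin{definition}\label{def}
Let $\xi^\mu:=\partial h/\partial p_\mu$ be nonzero on $\Sigma=\{h(x,u,p)=0\}$. The constraint $h=0$ is \emph{admissible} if $\Box h:=D^\mu D_\mu h$ vanishes whenever
\[
 h=0,\qquad D_\mu h=0,\qquad \Box u=F(u),\qquad D_\mu(\Box u-F(u))=0 .
\]
\end{definition}
Since $\Box(fh)=f\Box h+2D^\mu f\,D_\mu h+h\Box f$, this property depends only on $\Sigma$. Functions with the same $\Sigma$ are called equivalent.

\begin{proposition}[admissible constraints are affine]\label{prop:affine}
Near each point of $\Sigma$, an admissible constraint is equivalent to one of the form \eqref{eq:h}. The function \eqref{eq:h} is admissible if and only if, for some $\lambda(x)$, $\alpha(x)$, $\beta(x)$,
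\begin{align}
 &\text{order 2:}\quad \mathcal L_\xi\eta=\lambda\eta+\alpha\odot\xi,\label{eq:o2}\\
 &\text{order 1:}\quad V:=\Box\xi+2\nabla q-(\alpha\cdot\nabla)\xi-q\alpha=\beta\xi,\label{eq:o1}\\
 &\text{order 0:}\quad (\lambda+q)F-(qu+q_0)F'=\gamma u+\gamma_0,\label{eq:o0}
\end{align}
where $\gamma=\alpha\cdot\nabla q+\beta q-\Box q$ and $\gamma_0=\alpha\cdot\nabla q_0+\beta q_0-\Box q_0$.
\end{proposition}

\begin{proof}
Put $\Pi^{\mu\nu}=h_{p_\mu p_\nu}$. Modulo \eqref{eq:main} and its derivatives,
\begin{equation}\label{eq:boxh}
\begin{aligned}
 \Box h={}&\Pi^{\mu\nu}u_{\mu\kappa}u_\nu{}^\kappa+2(h_{p_\mu x^\nu}+h_{p_\mu u}p_\nu)u_\mu{}^\nu\\
 &+h_{uu}\,p\cdot p+2p^\nu h_{ux^\nu}+\Box_xh+h_uF+F'\xi\cdot p .
\end{aligned}
\end{equation}
A tensor $\alpha\odot\xi$ has rank at most two, so $\lambda\eta+\alpha\odot\xi=0$ implies $\lambda=0$ and $\alpha=0$. Hence $D_\mu h=0$ and $\Box u=F$ are independent linear conditions on $u_{\mu\nu}$. Their solutions form an affine space parallel to
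\[
 \mathcal X=\{X\text{ symmetric}:\ X\xi=0,\ \tr X=0\}.
\]
For orthogonal $a,b\in\xi^\perp$, the tensor $X=a\otimes b+b\otimes a$ lies in $\mathcal X$.

\emph{Dependence on $p$.} The quadratic part of \eqref{eq:boxh} vanishes on this $X$, so
\begin{equation}\label{eq:Pi}
 (b\cdot b)\,\Pi(a,a)+(a\cdot a)\,\Pi(b,b)=0 .
\end{equation}
Fix $(x,u)$ and regard $\Sigma$ as a hypersurface in $p$-space. Its second fundamental form is $\Pi|_{\xi^\perp}$, up to a factor.

Where $\xi$ is non-null, each non-null $a\in\xi^\perp$ belongs to an orthogonal triple of non-null vectors in $\xi^\perp$, because $n\ge4$. The three numbers $\Pi(a,a)/(a\cdot a)$ for this triple have pairwise zero sums, so they vanish. Thus $\Pi|_{\xi^\perp}=0$.

On an open part where $\xi$ is null, the hypersurface is null. Its second fundamental form descends to a symmetric operator $L$ on the definite space $\xi^\perp/\xi$, and $L'=-L^2$ along affinely parametrised generators. By \eqref{eq:Pi}, $\tr L=0$. Hence $\tr L^2=0$ and $L=0$.

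By continuity, the second fundamental form vanishes everywhere. We may therefore take $h=\xi(x,u)\cdot p+\zeta(x,u)$, with one component of $\xi$ equal to $1$.

\emph{Dependence on $u$.} Now $\Pi=0$, and \eqref{eq:boxh} gives
\[
 (\partial_\nu\xi^\mu+\xi^\mu_up_\nu)X_\mu{}^\nu=0\qquad(X\in\mathcal X).
\]
Varying $p$ in a direction $b\in\xi^\perp$ and using the tensor $X$ above, we get $(a\cdot\xi_u)(b\cdot b)=0$. Every $a\in\xi^\perp$ is orthogonal to some non-null $b\in\xi^\perp$. So $\xi_u$ is parallel to $\xi$, and the normalisation forces $\xi_u=0$.

The displayed identity now says that $\mathcal L_\xi\eta$ annihilates $\mathcal X$, which is \eqref{eq:o2}. Subtract $\lambda(\Box u-F)+\alpha^\nu D_\nu h$ from \eqref{eq:boxh}. What remains is $\zeta_{uu}\,p\cdot p$ plus a function affine in $p$, and it vanishes on $\Sigma$. Since $\eta|_{\xi^\perp}\ne0$, we obtain $\zeta_{uu}=0$.

Finally, for \eqref{eq:h} the remainder equals, on $\Sigma$,
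\[
 V\cdot p+(\lambda+q)F-(qu+q_0)F'+(\Box q-\alpha\cdot\nabla q)u+\Box q_0-\alpha\cdot\nabla q_0 .
\]
It vanishes there exactly when \eqref{eq:o1} and \eqref{eq:o0} hold. By analyticity, \eqref{eq:o0} then holds on the whole domain of $F$.
\end{proof}

Together, \eqref{eq:o2}--\eqref{eq:o0} say that $\Box h-F'h=\alpha^\nu D_\nu h+\beta h$ modulo \eqref{eq:main}. This is the linear determining equation of \cite{K}, so the two notions of admissibility agree for affine $h$. If $\alpha=0$ and $\beta=0$, then $h$ is the characteristic of a Lie point symmetry. Under $h\mapsto f(x)h$, the triple $(\lambda,q,q_0)$ is multiplied by $f$, and $\alpha\mapsto\alpha+2\nabla\ln|f|$.

\begin{lemma}[order one on basic functions]\label{lem:basic}
Assume \eqref{eq:o2}. Choose positive $N,A$ with $\xi N=-\lambda N$ and $\xi A=-qA$, and put
\[
 \Lambda f=N^{-1}\bigl(\Box f+2\nabla\ln A\cdot\nabla f\bigr).
\]
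Then \eqref{eq:o1} holds if and only if $\Lambda f$ is basic for all basic $f$. It suffices to test $n-1$ independent basic functions. If \eqref{eq:o1} holds, then $\gamma=N\,\xi\bigl(\Box A/(AN)\bigr)$.
\end{lemma}
\begin{proof}
For $Q=\xi\cdot\nabla+q$, equation \eqref{eq:o2} gives
\[
 \Box Qu=(Q+\lambda)\Box u+\alpha\cdot\nabla Qu+V\cdot\nabla u+(\Box q-\alpha\cdot\nabla q)u .
\]
We have $Q(Af)=0$ for basic $f$, and $(Q+\lambda)(AN\varphi)=AN\,\xi\varphi$ for any $\varphi$. Put $u=Af$ and subtract $f$ times the identity for $u=A$. This gives $N\xi(\Lambda f)=-V\cdot\nabla f$, which proves the criterion. If $V=\beta\xi$, the identity for $u=A$ is the formula for $\gamma$.
\end{proof}

\section{Order zero: two alternatives}
\begin{lemma}[the weight]\label{lem:alt}
For an admissible affine constraint, after a shift of $u$, one of the following holds.
\begin{enumerate}
\item[(I)] $q=m\lambda$ for a constant $m$.
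\item[(II)] $\lambda=q_0=0$ and $F''=c_1/u$ with $c_1\neq0$.
\end{enumerate}
In case (II), if $q\not\equiv0$, then $F=c_0u+c_1u\ln|u|$, and \eqref{eq:o0} is equivalent to $\gamma=-c_1q$.
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:o0} twice in $u$ gives
\[
 (\lambda-q)F''=(qu+q_0)F'''.
\]
If $F'''\equiv0$, then $q=\lambda$.

Otherwise the triples $(\lambda,q,q_0)\in\mathbb R^3$ satisfying this identity form a space of dimension at most one. Indeed, a larger space would contain a nonzero triple with $q=0$. Then $F'''/F''$ would be a constant $\mu\ne0$, and every triple would have $q=0$ and $\lambda=\mu q_0$, a contradiction.

So $(\lambda,q,q_0)(x)$ is a multiple of a fixed triple $(\lambda^*,q^*,q_0^*)$. This gives (I) unless $\lambda^*=0\ne q^*$. In that case a shift makes $q_0=0$, and $(uF'')'=0$. For $F=c_0u+c_1u\ln|u|+c_2$, equation \eqref{eq:o0} reads $q(c_2-c_1u)=\gamma u$.
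\end{proof}

On an open set where $q=0$, case (II) is contained in (I). Since we work on a dense open set, we assume $q\neq0$ in (II) from now on. In that case we take $N=1$, and Lemma~\ref{lem:basic} turns order zero into the condition
\begin{equation}\label{eq:log}
 \Box A/A-c_1\ln A\quad\text{is basic.}
\end{equation}

\begin{proposition}[conformal Killing constraints]\label{prop:CK}
Let \eqref{eq:h} be admissible, with $\xi$ a conformal Killing field. In case (I), $h$ is of type (a). In case (II), if $\xi$ is non-null or constant, $h$ is of type (d). All constraints of type (d) are admissible.
\end{proposition}
\begin{proof}
Here $\alpha=0$, the function $\lambda$ is affine, and $\Box\xi=-\frac r2\nabla\lambda$. Thus \eqref{eq:o1} reads
\[
 \nabla\bigl(2q-\tfrac r2\lambda\bigr)=\beta\xi .
\]
In case (I) the left side is a constant vector $b=(2m-\frac r2)\nabla\lambda$. If $b\ne0$, then $\xi=b/\beta$, so $\mathcal L_\xi\eta$ has rank at most two. This forces $\lambda=0$ and $b=0$, a contradiction. Hence $\beta=0$.

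In case (II), $\xi$ is Killing, $2\nabla q=\beta\xi$ and $\beta q-\Box q=-c_1q$. In particular $\beta\neq0$ on a dense open set, so $\xi$ does not twist.

Suppose $s=\xi\cdot\xi\ne0$. The form $\xi/s$ is invariant under $\xi$ and takes the value $1$ on $\xi$, so $i_\xi d(\xi/s)=0$. As there is no twist, $\xi/s=dt$ for some function $t$. Then $q=q(t)$ and $\beta=2q'/s$. Also $\Box q=\frac12\xi\beta=q''/s$, so
\[
 2qq'-q''=-c_1sq .
\]
Thus $s$ is a function of $t$. Since $\xi s=0$, it is constant. So $\xi$ is both closed and Killing, and hence constant.

For a constant $\xi=b$, order one says that $q=q(b\cdot x)$, with $\beta=2q'$. Then $\gamma=2qq'-(b\cdot b)q''$, and order zero is the equation in (d).
\end{proof}

\section{Order two: twisting non-null flows}\label{sec:HN}
\begin{theorem}[conformal Herglotz--Noether theorem]\label{thm:HN}
Let $g$ be a conformally flat metric of any signature in dimension $n\ge4$. Let $\xi$ be a non-null vector field with $\mathcal L_\xi g=\lambda g+\alpha\odot\xi$. Near every point where $\xi$ twists, it is proportional to a conformal Killing field.
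\end{theorem}

\subsection{Structure equations}
This subsection does not assume twist. Change the sign of $g$, if necessary, so that $g(\xi,\xi)>0$. Choose $N>0$ with $\xi N=-\lambda N$, and put $\hat g=Ng=\langle\,,\rangle$. Let $U$ be the $\hat g$-unit field along $\xi$, and let $\chi=\langle U,\cdot\rangle$. Then
\[
 \hat g=\chi^2+\bar g,
\]
where $\bar g$ is a metric on the local space of integral curves, which we call the base.

Vectors orthogonal to $U$ are \emph{horizontal}. A horizontal tensor is \emph{basic} if it comes from the base. A dot denotes the derivative along $U$ in a basic frame. Let $\D$ be the Levi-Civita connection of $\bar g$, acting along horizontal lifts, and let $\bar R$ be its curvature.

Define horizontal forms $M$ (the twist) and $a$ by $d\chi=2M+a\wedge\chi$. For basic horizontal $X,Y$ we have $[U,X]=a(X)U$ and $\chi([X,Y])=-2M(X,Y)$. So for any horizontal tensor $T$,
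\begin{equation}\label{eq:comm}
 (\D_XT)^{\displaystyle\cdot}=\D_X\dot T+a(X)\dot T,\qquad
 \D^2_{X,Y}T-\D^2_{Y,X}T=\bar R(X,Y)T-2M(X,Y)\dot T .
\end{equation}
The identity $d^2\chi=0$ gives
\begin{equation}\label{eq:da}
 (\D_Xa)(Y)-(\D_Ya)(X)=-2\dot M(X,Y).
\end{equation}

\begin{lemma}\label{lem:kill}
If $\dot M=0$ and $\dot a=0$, then a multiple of $\xi$ is Killing for $\hat g$.
\end{lemma}
\begin{proof}
By \eqref{eq:da}, $a$ is a closed basic form, so $a=d\phi$ with $\phi$ basic. The field $e^\phi U$ preserves $\bar g$, and $\mathcal L_{e^\phi U}\chi=e^\phi(d\phi-a)=0$.
\end{proof}

Write $\langle MX,Y\rangle=M(X,Y)$. On basic horizontal fields, the connection of $\hat g$ is
\[
 \hat\nabla_XY=\D_XY-M(X,Y)U,\quad \hat\nabla_XU=MX,\quad
 \hat\nabla_UX=MX+a(X)U,\quad \hat\nabla_UU=-a .
\]
Its curvature $R(X,Y)=[\hat\nabla_X,\hat\nabla_Y]-\hat\nabla_{[X,Y]}$ therefore satisfies O'Neill's equations
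\begin{equation}\label{eq:ON}
\begin{aligned}
 \langle R(Y,X)X,Z\rangle&=\langle\bar R(Y,X)X,Z\rangle-3M(X,Y)M(X,Z),\\
 \langle R(Y,X)X,U\rangle&=-(\D_XM)(X,Y)-2a(X)M(X,Y),\\
 \langle R(U,X)X,U\rangle&=\langle MX,MX\rangle-(\D_Xa)(X)-a(X)^2 .
\end{aligned}
\end{equation}
Conformal flatness means that, for the Schouten tensor $P$ of $\hat g$ and all vectors $Y,Z,W$,
\begin{equation}\label{eq:weyl}
 R(Y,Z)W=\langle Z,W\rangle PY-\langle Y,W\rangle PZ+P(Z,W)Y-P(Y,W)Z .
\end{equation}

From now on $X$ is a \emph{complex null} horizontal vector. For horizontal $Y,Z\perp X$, equations \eqref{eq:ON} and \eqref{eq:weyl} give
\begin{align}
 \langle\bar R(Y,X)X,Z\rangle-3M(X,Y)M(X,Z)&=P(X,X)\langle Y,Z\rangle,\label{eq:K1}\\
 (\D_XM)(X,Y)+2a(X)M(X,Y)&=0,\label{eq:K2}\\
 \langle MX,MX\rangle-(\D_Xa)(X)-a(X)^2&=P(X,X).\label{eq:K3}
\end{align}
In scalar identities, a symmetric horizontal tensor $T$ stands for the function $T(X,\dots,X)$ on the null cone, and $T'$ stands for $(\D_XT)(X,\dots,X)$. The prime and the dot are derivations, and by \eqref{eq:comm}
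\begin{equation}\label{eq:dotprime}
 (T')^{\displaystyle\cdot}=(\dot T)'+a\dot T .
\end{equation}
The null cone is irreducible and spans the horizontal space, because $n-1\ge3$. In particular, polynomial functions on it have no zero divisors.

\subsection{Proof of Theorem~\ref{thm:HN}}
Let $M\ne0$. \emph{It suffices to prove $\dot M=0$.} Indeed, $\D M$ is then basic, and the dot of \eqref{eq:K2} gives $\dot a(X)M(X,Y)=0$ for all $Y\perp X$. If $\dot a\neq0$ at some point, then a generic null $X$ is an eigenvector of $M$ there. The null cone then lies in one eigenspace, so the skew operator $M$ is scalar, hence zero. This contradiction shows that $\dot a=0$, and Lemma~\ref{lem:kill} applies.

\paragraph{Dimension $n\ge5$.} In \eqref{eq:K1} take $Z=Y$ null, with $X,Y$ basic. Then $M(X,Y)^2$ is basic, and so is $M(X,Y)$ by continuity. The bivectors $X\wedge Y$ of totally null planes span $\bigwedge^2\mathbb C^{n-1}$ when $n-1\ge4$. Hence $\dot M=0$.

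\paragraph{Dimension $n=4$: two identities.} Use a complex basic frame in which $\bar g_{ij}=\delta_{ij}$, and write $M_{ij}=\epsilon_{ijk}\omega_k$. The vector $\omega$ is nonzero, but it may be null. The base is three-dimensional, so $\bar R$ has the form \eqref{eq:weyl} with a basic tensor $\bar P$.

For a unit $Y\perp X$ we have $X\times Y=\pm\ii X$, and so $M(X,Y)=\pm\ii\,\omega(X)$. Equations \eqref{eq:K1}--\eqref{eq:K3} become
\begin{equation}\label{eq:BE}
 \omega'+2a\omega=0,\qquad a'+a^2=-4\omega^2-\bar P .
\end{equation}
The dot of the first equation is
\begin{equation}\label{eq:dotB}
 (\dot\omega)'+3a\dot\omega+2\dot a\,\omega=0 .
\end{equation}
Put $v=\frac12\curl\omega$, and note that $\curl a=-2\dot\omega$ by \eqref{eq:da}. A symmetric form vanishing on the null cone is a multiple of the metric. So \eqref{eq:BE} says that, for some functions $\mu,\nu$,
\begin{align}
 \D_i\omega_j&=-a_i\omega_j-\omega_ia_j+\mu\delta_{ij}+\epsilon_{ijk}v_k,\label{eq:B}\\
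 \D_ia_j&=-a_ia_j-4\omega_i\omega_j-\bar P_{ij}+\nu\delta_{ij}-\epsilon_{ijk}\dot\omega_k .\label{eq:E}
\end{align}

To extract integrability conditions, put $\C(T)=X_kX_j\epsilon_{kli}\D_lT_{ij}$. Denote the triple product of vectors by $[\cdot,\cdot,\cdot]$. For horizontal vectors $w,z$ and a function $f$,
\begin{gather*}
 \C(\D_iw_j)=[X,\bar PX,w]-2\omega\dot w,\qquad \C(f\delta_{ij})=0,\qquad \C(\epsilon_{ijk}w_k)=-w',\\
 \C(w_iz_j)=(\curl w)\,z+\epsilon_{kli}X_k(X_j\D_lz_j)w_i .
\end{gather*}
The first formula is the Ricci identity \eqref{eq:comm}. Put $\Delta=[X,a,\omega]$. Using \eqref{eq:B}, \eqref{eq:E} and $[X,X\times z,w]=z(X)w(X)$, the last formula gives
\begin{align*}
 \C(a_i\omega_j)&=-2\omega\dot\omega+a\Delta+av,&
 \C(\omega_ia_j)&=2av-a\Delta-[X,\bar PX,\omega]-\omega\dot\omega,\\
 \C(\omega_i\omega_j)&=3v\omega-\omega\Delta,&
 \C(a_ia_j)&=-3a\dot\omega+4\omega\Delta-[X,\bar PX,a].
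\end{align*}
Now apply $\C$ to \eqref{eq:B} and to \eqref{eq:E}. All triple products cancel, leaving
\[
 v'+3av=5\omega\dot\omega,\qquad
 \C(\bar P)+12v\omega=(\dot\omega)'+3a\dot\omega+2\dot a\,\omega .
\]
The right side of the second identity vanishes by \eqref{eq:dotB}. Combining the first with $\omega'=-2a\omega$, we obtain
\begin{equation}\label{eq:key}
 C:=v\omega=-\tfrac1{12}\C(\bar P)\ \text{ is basic},\qquad C'+5aC=5\omega^2\dot\omega .
\end{equation}

\paragraph{Dimension $n=4$: the twist is basic.} On an open set where $v=0$, equation \eqref{eq:key} gives $\dot\omega=0$ at once.

Suppose $v\ne0$. Parametrising the null conic turns $\omega$ into a binary quadratic form that divides the nonzero basic quartic $C$. Up to scale there are only finitely many such divisors. The direction of $\omega$ is therefore constant along the flow, so $\omega=f\omega_0$ with $\omega_0$ basic.

Put $b=\D\ln f+2a$. The first equation of \eqref{eq:BE} reads $\omega_0'+b\,\omega_0=0$, so $b$ is basic. By \eqref{eq:comm},
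\[
 \curl b=-2(\dot f/f)\,\omega-4\dot\omega=-6\dot\omega .
\]
Hence $\dot\omega$ is basic, and so is $(\dot\omega)'$. Differentiating \eqref{eq:dotB} once and \eqref{eq:key} twice along $U$ now gives
\[
 5\dot a\dot\omega+2\ddot a\,\omega=0,\qquad \dot a\,C=2\omega\dot\omega^2,\qquad \ddot a\,C=2\dot\omega^3 .
\]
Multiplying the first equation by $C$, we get $14\,\omega\dot\omega^3=0$.

Thus $\dot\omega=0$ on a dense open set, and hence everywhere. This proves Theorem~\ref{thm:HN}. \qed

\section{Non-null constraints}
Without twist, order two does not force a conformal Killing field: the normals of any foliation by non-null hyperplanes satisfy it. The lower orders remove this freedom.

\begin{proposition}[no twist]\label{prop:notwist}
If \eqref{eq:h} is admissible and $\xi$ is non-null and twist free on an open set, then $\xi$ is locally proportional to a conformal Killing field.
\end{proposition}
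\begin{proof}
Use \S\ref{sec:HN} with $g=\pm\eta$ and $M=0$. By Lemma~\ref{lem:kill} we need only show that $\dot a=0$. For basic $f$,
\[
 \Lambda f=\bar\Delta f+\bigl\langle a+\D\ln(A^2N^{1-n/2}),\,\D f\bigr\rangle ,
\]
where $\bar\Delta$ is the Laplace operator of $\bar g$. So order one says that
\begin{equation}\label{eq:drift}
 a+\D\ln(A^2N^{1-n/2})\quad\text{is basic.}
\end{equation}

\emph{Case (I).} Take $A=N^m$, and put $s=N^{1/2}$ and $b=\D\ln s$. Then \eqref{eq:drift} gives $\dot a=\nu\dot b$ with $\nu=n-2-4m$.

The metric $s^{-2}\hat g$ is flat, so $\hat\nabla^2s+sP$ is a multiple of $\hat g$. Also $P(U,X)=0$, by \eqref{eq:weyl} and the second equation of \eqref{eq:ON}. The $(X,X)$ and $(U,X)$ components of $\hat\nabla^2s+sP$ therefore give
\[
 b'+b^2=-P(X,X),\qquad s\dot b=\dot s\,(a-b).
\]
By \eqref{eq:K3}, $a'+a^2=-P(X,X)$ as well, and $P(X,X)$ is basic by \eqref{eq:K1}. Taking dots with \eqref{eq:dotprime}, we find
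\[
 (\dot a)'+3a\dot a=0,\qquad (\dot b)'+(a+2b)\dot b=0 .
\]
Since $\dot a=\nu\dot b$, it follows that $(a-b)\dot a=0$. But $\dot a=\nu(\dot s/s)(a-b)$, so $\dot a^2=0$.

\emph{Case (II).} Now $N=1$ and $\hat g$ is flat. Write $\hat g=f^2dt^2+\bar g$, so that $a=\D\ln f$. By \eqref{eq:ON}, $\bar g$ is flat and $\D^2f=0$. Thus $f(t,y)$ is affine in flat coordinates $y$ on the base.

By \eqref{eq:drift}, $fA^2$ is the product of a function of $t$ and a function of $y$. After multiplying $A$ by a basic function, we have $A=A_0(t)f^{-1/2}$. Then $\Box A/A$ is rational in $y$ for each $t$.

Comparing \eqref{eq:log} at two values $t,t_0$ shows that $\ln\bigl(f(t,y)/f(t_0,y)\bigr)$ is rational in $y$. The logarithm of a nonconstant rational function is not rational. So the ratio does not depend on $y$, and $a$ is basic.
\end{proof}

\section{Null constraints}\label{sec:null}
\subsection{An adapted frame}
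Choose the sign of the metric and the coordinates so that $\eta=2\,d\varsigma\,dv+\sum_{i=1}^r(dx^i)^2$ and $\xi^v\ne0$. Rescale $\xi$ so that it equals
\[
 \ell=\partial_v+y_i\partial_i-\tfrac12|y|^2\ps,\qquad\text{and put}\qquad e_i=\partial_i-y_i\ps .
\]
Here $y(x)\in\mathbb R^r$. The frame $(\ell,e_i,\ps)$ has dual coframe $(dv,e^i,\kappa)$, where $\kappa=\eta(\ell,\cdot)$ and $e^i=dx^i-y_idv$. In it, $\eta=2\kappa\odot dv+e^i\odot e^i$ and $d\ell=e_i\,dy_i$. Put
\[
 L_{ij}=e_jy_i,\qquad \pi=\ps y,\qquad ef=(e_1f,\dots,e_rf).
\]
Since $\mathcal L_\ell\eta=2e^i\odot dy_i$, order two is equivalent to $\ell y=0$ and $L=\theta I+T$ with $T$ skew. In that case
\begin{equation}\label{eq:alpha}
 \lambda=2\theta,\qquad \alpha=2\pi_ie^i-4\theta\,dv .
\end{equation}
The commutators are
\begin{equation}\label{eq:nullcomm}
 [\ell,e_i]=-L_{ji}e_j,\quad [\ell,\ps]=-\pi_je_j,\quad [e_i,e_j]=2T_{ij}\ps,\quad [\ps,e_i]=-\pi_i\ps .
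\end{equation}
Applying them to $y$ gives
\begin{equation}\label{eq:int}
 \ell L=-L^2,\quad \ell\pi=-L\pi,\quad e_kL_{ij}-e_jL_{ik}=2T_{kj}\pi_i,\quad e_j\pi_i=\ps L_{ij}+\pi_i\pi_j .
\end{equation}
The first of these shows that $T^2=-\omega^2I$ for some $\omega\ge0$, and that
\begin{equation}\label{eq:sachs}
 \ell\theta=\omega^2-\theta^2,\qquad \ell T=-2\theta T .
\end{equation}
Where $L\neq0$ we take $N=\theta^2+\omega^2$. Then $LL^{\mathsf T}=NI$, and $L^{-1}\pi$ is basic.

The third equation of \eqref{eq:int} is solved by
\begin{equation}\label{eq:eT}
 e_kT_{ij}=\delta_{ik}e_j\theta-\delta_{jk}e_i\theta+\pi_kT_{ij}+\pi_iT_{kj}-\pi_jT_{ki}.
\end{equation}
This solution is unique, because a tensor skew in $i,j$ and symmetric in $j,k$ vanishes. From $\operatorname{div}\ell=r\theta$ and $\operatorname{div}e_i=-\pi_i$, together with \eqref{eq:eT}, we get
\begin{equation}\label{eq:box}
 \Box=2\ps\ell+e_ie_i+r\theta\,\ps-2\pi_ie_i,\qquad \Box y=(r-2)(\theta\pi-e\theta).
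\end{equation}

\subsection{The exponent}
Contract \eqref{eq:o1} with $\ell$. Since $\ell\cdot\Box\ell=-L_{ij}L_{ij}$, this gives
\begin{equation}\label{eq:transport}
 2\ell q+4\theta q=r(\theta^2+\omega^2).
\end{equation}
In case (I) we have $q=2m\theta$, so by \eqref{eq:sachs} the left side is $4m(\theta^2+\omega^2)$. Hence
\begin{equation}\label{eq:m}
 m=r/4\qquad\text{if }L\ne0 .
\end{equation}
In case (II) we have $\theta=0$, so $L=0$ by \eqref{eq:sachs}, and then $\ell q=0$.

\subsection{Hyperplanes}
\begin{proposition}\label{prop:plane}
If $L=0$ on an open set, an admissible constraint is of type (b) in case (I) and of type (d) in case (II). All constraints of type (b) are admissible.
\end{proposition}
\begin{proof}
We have $dy=\pi\kappa$ and $d\kappa=dy_i\wedge e^i=\kappa\wedge\pi_ie^i$. So $\kappa$ is integrable and $\ell$ is constant on its leaves, which are therefore null hyperplanes. Conversely, a foliation by null hyperplanes has $\ell y=0$ and $L=0$.

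The field $\ell$ commutes with the $e_i$, and $\pi$ is basic. By \eqref{eq:box}, $\Box f$ is basic for every basic $f$. Lemma~\ref{lem:basic} with $A=N=1$ now shows that (b) is admissible.

In case (I), $q=\lambda=0$, and \eqref{eq:o0} reads $-q_0F'=\gamma_0$. As $F$ is not affine, $q_0=0$.

In case (II), take $A=e^{-qv}$. For basic $f$,
\[
 \Lambda f=\Box f-2v\,eq\cdot ef-2q\,\ps f,\qquad \ell\ps f=-\pi\cdot ef .
\]
So order one gives $eq=q\pi$. In particular $\ell\ps q=-q|\pi|^2$. By \eqref{eq:log}, the function
\[
 -v\Box q-2\ps q+v^2|eq|^2+2qv\,\ps q+c_1qv
\]
is basic. Applying $\ell$ twice gives $-2q^2|\pi|^2=0$. Thus $\pi=0$, the field $\ell$ is constant, and Proposition~\ref{prop:CK} applies.
\end{proof}

\subsection{Light cones}
\begin{proposition}\label{prop:cone}
If $T=0$ and $\theta\ne0$ on an open set, the rays generate the light cones of a curve, and an admissible constraint is of type (c). All constraints of type (c) are admissible.
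\end{proposition}
\begin{proof}
By \eqref{eq:eT}, $e\theta=0$, since $r\ge2$. For $z=x-\ell/\theta$ we find
\[
 dz=\bigl(\ps-\theta^{-1}\pi_ie_i+\theta^{-2}(\ps\theta)\,\ell\bigr)\,\kappa .
\]
So $z=z(\tau)$ is a curve, $d\tau$ is proportional to $\kappa$, and $\dot z\cdot(x-z)\ne0$. Conversely, for the light cones of such a curve, the derivative of $x-z(\tau)$ is the identity on $\ell^\perp$. Hence $\ell y=0$ and $L=\theta I$, with $\ell=\theta(x-z)$.

By \eqref{eq:m} we must have $q=r\theta/2$, so we take $A=|\theta|^{r/2}$ and $N=\theta^2$. Equation \eqref{eq:box} gives
\[
 \Lambda\tau=0,\qquad \Lambda y=-2\pi/\theta,\qquad \Box A/(AN)=r\,\ps(1/\theta).
\]
All three are basic. For the last one, use $\ell(1/\theta)=1$, $e\theta=0$ and \eqref{eq:nullcomm}. The functions $\tau,y_1,\dots,y_r$ are independent, so by Lemma~\ref{lem:basic} order one holds and $\gamma=0$.

Order zero now reads
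\[
 kF-(u+q_0/q)F'=\gamma_0/q,\qquad k=1+\frac4r=\frac{n+2}{n-2}.
\]
Subtracting this identity at two points shows that $q_0/q$ is constant, because $F'$ is not. After a shift, $q_0=\gamma_0=0$, and order zero is equivalent to $F=cu^k$. Dividing $h$ by $\theta$ gives (c).
\end{proof}

\subsection{Twisting rays}
\begin{proposition}\label{prop:twist}
If $T\ne0$ and the constraint is admissible, then $\ell/\omega$ is a conformal Killing field.
\end{proposition}
\begin{proof}
Put $w=e\theta-T\pi$, and for $c\in\mathbb R^r$ write $c\wedge w=cw^{\mathsf T}-wc^{\mathsf T}$. In matrix form, \eqref{eq:eT} is
\[
 c_ke_kT=c\wedge w+(c\cdot\pi)T+[T,c\wedge\pi].
\]
The commutator anticommutes with $T$, because $T^2$ is scalar. Differentiating $T^2=-\omega^2I$ therefore gives
\begin{equation}\label{eq:anti}
 T(c\wedge w)+(c\wedge w)T=-2\omega\,\bigl(c\cdot(e\omega-\omega\pi)\bigr)I .
\end{equation}
Its trace is
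\begin{equation}\label{eq:eomega}
 r\omega\,(e\omega-\omega\pi)=2Tw .
\end{equation}
We claim that $w=0$.

\emph{Let $r>2$.} For $c=Tw$, the left side of \eqref{eq:anti} is $-2\omega^2ww^{\mathsf T}-2(Tw)(Tw)^{\mathsf T}$. If $w\ne0$, this has rank two and is not scalar. So $w=0$.

\emph{Let $r=2$.} By \eqref{eq:m} we may take $A^2=N$. Equation \eqref{eq:eomega} gives $eN=2Lw+2TL^{\mathsf T}\pi$. Since $\Box y=0$ and $\ell N=-2\theta N$,
\[
 \Lambda y=N^{-1}\bigl(N^{-1}L\,eN-2\theta\pi\bigr)=2(L^{\mathsf T})^{-2}w-2L^{-1}\pi .
\]
Order one thus says that $(L^{\mathsf T})^{-2}w$ is basic. On the other hand, \eqref{eq:nullcomm}--\eqref{eq:sachs} and \eqref{eq:eomega} give
\[
 \ell(e\theta)=2\omega^2\pi+2Tw-(2\theta+L^{\mathsf T})(w+T\pi),\qquad
 \ell(T\pi)=-2\theta T\pi-TL\pi .
\]
Their difference is $\ell w=-3L^{\mathsf T}w$. As $\ell(L^{-1})=I$, we get
\[
 0=\ell\bigl((L^{\mathsf T})^{-2}w\bigr)=-(L^{\mathsf T})^{-1}w .
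\]
This proves the claim.

Now $e\ln\omega=\pi$ by \eqref{eq:eomega}, and $\ell\ln\omega=-2\theta$ by \eqref{eq:sachs}. Applying $[e_i,e_j]$ to $\ln\omega$ and using the last equation of \eqref{eq:int}, we obtain
\[
 T\,\ps\ln\omega=-\ps T .
\]
Contracting with $T$ gives $\ps\omega=-\ps\omega$, so $\ps\omega=0$. By \eqref{eq:alpha}, $\alpha=2\,d\ln\omega$. Hence the form $\alpha$ of the rescaled field $\ell/\omega$ vanishes.
\end{proof}

\section{The classification}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:affine} we may assume that $h$ is affine. Each point of an open dense set has a neighbourhood on which one row of the following table applies throughout, and on which either (I) holds or (II) holds with $q\ne0$.
\begin{center}
\small
\begin{tabular}{lll}
\toprule
field $\xi$ & results used & type\\
\midrule
non-null, twisting & Theorem~\ref{thm:HN}, Proposition~\ref{prop:CK} & (a)\\
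non-null, twist free & Propositions~\ref{prop:notwist}, \ref{prop:CK} & (a) or (d)\\
null, $L=0$ & Proposition~\ref{prop:plane} & (b) or (d)\\
null, $T=0$, $\theta\ne0$ & Proposition~\ref{prop:cone} & (c)\\
null, $T\ne0$ & Propositions~\ref{prop:twist}, \ref{prop:CK} & (a)\\
\bottomrule
\end{tabular}
\end{center}
In the first row (d) is excluded, because a constant field does not twist. In the last row only (I) occurs. The converse is clear for (a), and it was proved for (b), (c), (d) in Propositions~\ref{prop:plane}, \ref{prop:cone}, \ref{prop:CK}.
\end{proof}

The arguments for non-null $\xi$ do not use the signature. This gives the elliptic case as well.

\begin{corollary}
For $\Delta u=F(u)$ in $\mathbb R^n$, $n\ge4$, every admissible first-order constraint is, locally on an open dense set, of type (a) or (d).
\end{corollary}

\section{Liouville fields with smooth phases}
Let $n=4$. Suppose that a complex function $\Phi$ satisfies
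\begin{equation}\label{eq:Phi}
 (\nabla\Phi)^2=0,\quad \Box\Phi=0,\quad \nabla\Phi\cdot\nabla\bar\Phi\ne0,\quad \Box\ln|\nabla\Phi\cdot\nabla\bar\Phi|=0 .
\end{equation}
Then $u=\ln\bigl(4|\nabla\Phi\cdot\nabla\bar\Phi|/(1+|\Phi|^2)^2\bigr)$ solves $\Box u=e^u$ \cite[Proposition~8.4]{K}. These phases are classified in \cite[Theorem~8.6]{K} under the hypothesis that $\Phi$ is real analytic where its rays twist. The frame of \S\ref{sec:null} makes that hypothesis unnecessary.

\begin{theorem}[smooth Liouville phases]\label{thm:liouv}
Let $\Phi$ be a smooth solution of \eqref{eq:Phi}. Locally on an open dense set, up to a Lorentz transformation and complex conjugation, either
\begin{enumerate}
\item[(i)] $\Phi=H(x^1+\ii x^2,\varsigma)$, with $H$ holomorphic in its first argument; or
\item[(ii)] $\Phi$ is a holomorphic function of the stereographic coordinate of the direction of $x-z(\tau)$, for the light cones of a curve $z$.
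\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The rays.} This first step is due to Baird and Wood \cite{BW} and Wehbe \cite{We}; we include a short proof. The real vectors orthogonal to $\nabla\Phi$ form a timelike plane, spanned by null fields $l,l'$. The Hessian $\mathcal H$ of $\Phi$ annihilates $\nabla\Phi$, and
\[
 \tr\mathcal H=0,\qquad \tr\mathcal H^2=\tfrac12\Box(\nabla\Phi)^2=0 .
\]
Thus $\mathcal H(l,l')=0$ and $\mathcal H(l,l)\mathcal H(l',l')=0$. Locally on an open dense set we may assume that $\mathcal H(l,l)=0$. Differentiating $l\cdot\nabla\Phi=0$ along $l$ and along $\nabla\Phi$ shows that $l$ is geodesic and shear free. So we may use \S\ref{sec:null} with $\ell\parallel l$, and $\Phi$ is basic.

\emph{Complex notation.} Identify $\mathbb R^2$ with $\mathbb C$. Then $y$ and $\pi$ are complex, and $L$ is multiplication by a complex function $\rho$, which is real exactly when $T=0$. For $\delta=e_1+\ii e_2$, equations \eqref{eq:nullcomm}, \eqref{eq:int} and \eqref{eq:box} give
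\begin{gather*}
 \delta y=0,\quad \bar\delta y=2\rho,\quad [\delta,\bar\delta]=2(\rho-\bar\rho)\ps,\quad [\ell,\bar\delta]=-\rho\bar\delta,\\
 \ell\rho=-\rho^2,\quad \delta\rho=(\rho-\bar\rho)\pi,\quad \delta\pi=\pi^2,\\
 \Box=2\ps\ell+\bar\delta\delta+2\rho\,\ps-\bar\pi\delta-\pi\bar\delta .
\end{gather*}
Since $(\nabla\Phi)^2=\delta\Phi\,\bar\delta\Phi$, after conjugating $\Phi$ if necessary we have $\delta\Phi=0\neq\bar\delta\Phi$. Then $\Box\Phi=0$ reads $2\rho\,\ps\Phi=\pi\,\bar\delta\Phi$.

If $\rho=0$ on an open set, then $\pi=0$ and $\ell$ is constant. If $\rho\ne0$, then $d\Phi$ is a complex multiple of $dy$, so $\Phi=f(y)$ with $f$ holomorphic. If moreover $\rho$ is real on an open set, the first part of Proposition~\ref{prop:cone} gives (ii), because $y$ is a stereographic coordinate on the sphere of null directions.

\emph{Twisting rays.} Let $\rho\ne\bar\rho$. We have $\nabla\Phi\cdot\nabla\bar\Phi=2|f'(y)\rho|^2$ and $\Box\ln|f'(y)|^2=0$. So the last condition in \eqref{eq:Phi} is $\Box\ln|\rho|^2=0$. In terms of the basic function $Z=\pi/\rho$, the formulas above give
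\[
 \Box\ln\rho=(\rho-\bar\rho)\,\bar\delta Z,\qquad \delta Z=\bar\rho Z^2 .
\]
The condition $\Box\ln|\rho|^2=0$ therefore says that $\bar\delta Z$ is real. But $\ell(\bar\delta Z)=-\rho\,\bar\delta Z$ and $\rho$ is not real, so $\bar\delta Z=0$. Applying $[\delta,\bar\delta]$ to $Z$ gives $\ps Z=\frac12\bar\pi Z^2$. Altogether,
\[
 dZ=\tfrac12Z^2\,d\bar y .
\]
If $Z=0$ on an open set, then $\ps y=0$ there. If $Z\ne0$, then $\bar y_0:=\bar y+2/Z$ is constant. Let $\ell_0$ be the constant null vector obtained from $\ell$ by replacing $y$ with $y_0$. Then $\ell_0=\ell+(y_0-y)_je_j-\frac12|y_0-y|^2\ps$, and
\[
 \ell_0y=\rho\,(y_0-y)\bigl(1-\tfrac12(\bar y_0-\bar y)Z\bigr)=0 .
\]

So in every case other than (ii), $\Phi$ is invariant under a null translation. A Lorentz transformation turns this translation into $\partial_v$. Then $(\nabla\Phi)^2=0$ is the Cauchy--Riemann equation in $x^1+\ii x^2$ for $\Phi$ or for $\bar\Phi$, which is (i).
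\end{proof}

\section{Status of the statements and open problems}
The proofs do not use computer algebra or the results of \cite{K}. The classifications are local and hold on open dense sets; we do not describe how different types join along their boundaries. The following questions are not settled here.
\begin{enumerate}
\item The case $n=3$. Both Proposition~\ref{prop:affine} and Theorem~\ref{thm:HN} use $n\ge4$.
\item The classification of systems of two or more constraints, including the hyperbolic and elliptic pairs of \cite[\S12]{K}.
\end{enumerate}

\section{Conclusion}
In four or more dimensions, a single first-order constraint goes beyond Lie symmetry in exactly three ways: on null hyperplanes, on light cones for the conformal power, and by logarithmic separation. Twist, inhomogeneous terms and nonlinear dependence on $u$ or $\nabla u$ give nothing further. Any other reduction by first-order constraints must use at least two of them.

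\begin{thebibliography}{99}
\bibitem{BW} P.~Baird and J.~C. Wood, Harmonic morphisms, conformal foliations and shear-free ray congruences, arXiv:dg-ga/9603005.
\bibitem{BBM} I.~Bia{\l}ynicki-Birula and J.~Mycielski, Nonlinear wave mechanics, Ann. Phys. 100 (1976), 62--93.
\bibitem{BC} G.~W. Bluman and J.~D. Cole, The general similarity solution of the heat equation, J. Math. Mech. 18 (1969), 1025--1042.
\bibitem{Br} R.~L. Bryant, Harmonic morphisms with fibers of dimension one, arXiv:dg-ga/9701002.
\bibitem{GJ} D.~Grumiller and R.~Jackiw, Kaluza--Klein reduction of conformally flat spaces, arXiv:math-ph/0609025.
\bibitem{GHW} A.~M. Grundland, J.~Harnad and P.~Winternitz, Symmetry reduction for nonlinear relativistically invariant equations, J. Math. Phys. 25 (1984), 791--806.
\bibitem{Hu} Z.~Hu, A framework for structure-preserving submersions and some theorems in relativistic flows, arXiv:1112.6155.
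\bibitem{K} O.~V. Kaptsov, First-order differential constraints for the nonlinear wave equation: wave fronts, admissible nonlinearities and exact solutions, arXiv:2610.30629.
\bibitem{Pa} R.~Pantilie, Harmonic morphisms with one-dimensional fibres on conformally-flat Riemannian manifolds, arXiv:math/0610361.
\bibitem{TC} A.~Taghavi-Chabert, Twisting non-shearing congruences of null geodesics, almost CR structures, and Einstein metrics in even dimensions, arXiv:2009.10935.
\bibitem{WE} H.~D. Wahlquist and F.~B. Estabrook, Herglotz--Noether theorem in conformal space-time, J. Math. Phys. 8 (1967), 919.
\bibitem{We} M.~Wehbe, Spinor algebra and null solutions of the wave equation, arXiv:1003.0268.
\bibitem{Yeh} I.~Yehorchenko, Conditional symmetry and reductions for the two-dimensional nonlinear wave equation. I. General case, arXiv:1010.4913.
\bibitem{ZP} R.~Z. Zhdanov and O.~A. Panchak, New conditional symmetries and exact solutions of the nonlinear wave equation, J. Phys. A 31 (1998), 8727.
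\bibitem{ZTP} R.~Z. Zhdanov, I.~M. Tsyfra and R.~O. Popovych, A precise definition of reduction of partial differential equations, J. Math. Anal. Appl. 238 (1999), 101--123.
\end{thebibliography}
\end{document}
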